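\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\setminus}{\smallsetminus}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calS{\mathcal{S}}
\def\calW{\mathcal{W}}
\def\bfz{\mathbf{z}}
\def\bfw{\mathbf{w}}
\def\bfP{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the classification of\\ large affine spaces of symplectic forms}
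\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a vector space of dimension $2n \geq 4$ over a field $\F$ with more than $2n-2$ elements.
De Seguins Pazzis has recently shown that every irreducible affine space of symplectic forms on $V$ with
the greatest possible dimension $n(n-1)$ arises from a quadratic extension of $\F$ inside $\End(V)$.
We give a short and self-contained proof of this theorem, under the same assumptions and in every characteristic.
A generator of the extension is read off from the Pl\"ucker coordinates of the kernel of a generic matrix,
which we show to have degree at most $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field of arbitrary characteristic, and $V$ be a vector space of dimension $2n$ over $\F$.
We write $\calA^2(V)$ for the space of alternating bilinear forms on $V$, and we call an affine subspace of $\calA^2(V)$
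\textbf{symplectic} if it contains no degenerate form. For example, the Gram matrices
$$\begin{bmatrix} 0 & T \\ -T^{\top} & A \end{bmatrix}, \quad
\text{with $T \in \Mat_n(\F)$ upper unitriangular and $A$ alternating,}$$
make up such a subspace, of dimension $n(n-1)$. No larger dimension is possible if $|\F|>2n-2$.
This is due to Rubei \cite{Rubei} for the real numbers and to de Seguins Pazzis \cite{dSPalt} in general,
and it is proved again in Proposition \ref{prop:bound} below. A symplectic affine subspace that attains the bound is called \textbf{optimal}.

The optimal spaces were classified in \cite{dSPsymp}, whose terminology we follow.
Given a symplectic affine subspace $\calS$, a linear subspace $U$ of $V$ is \textbf{adapted} to $\calS$
if its orthogonal $U^{\bot_s}$ is the same for all $s \in \calS$ and includes $U$.
The space $\calS$ is \textbf{irreducible} if it has no nonzero adapted subspace.
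A dimension count reduces the classification to that of the irreducible spaces
and to the known one of the largest affine spaces of invertible matrices \cite{dSPnonsing}.
The difficulty thus lies in the irreducible case.

\subsection{The irreducible optimal spaces}

Let $\L=\F[a] \subset \End(V)$ be a quadratic field extension of $\F=\F\id_V$. Put
$$W_\L:=\bigl\{s \in \calA^2(V) : \ s(x,\lambda x)=0 \ \text{for all $x \in V$ and $\lambda \in \L$}\bigr\}.$$
If $s_0 \in \calA^2(V)$ satisfies $s_0(x,ax) \neq 0$ for all $x \neq 0$, then so does every form in $s_0+W_\L$, and this affine space is therefore symplectic.
The main theorem of \cite{dSPsymp} says that this construction gives all the irreducible optimal spaces.

\begin{theo}[de Seguins Pazzis, Theorem 1.10 of \cite{dSPsymp}]\label{theo:main}
Assume that $\dim V=2n \geq 4$ and $|\F|>2n-2$.
Let $\calS$ be an irreducible optimal symplectic affine subspace of $\calA^2(V)$, and let $s_0 \in \calS$.
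Then there is a quadratic field extension $\L=\F[a] \subset \End(V)$ of $\F$ such that
$$\calS=s_0+W_\L \quad \text{and} \quad \forall x \in V \setminus \{0\}, \ s_0(x,ax) \neq 0.$$
\end{theo}

Our purpose is to give a short proof of this result. Besides linear algebra, it uses only unique factorization in polynomial rings.

\subsection{A review of earlier work}

The only earlier proof that we know of is the one in Sections 5 to 7 of \cite{dSPsymp}. It is an induction on $n$,
in which linear syzygies of a generic matrix are extended from a smaller optimal space by means of the Flanders--Atkinson identities
\cite{Atkinson} and of two factorization lemmas. That smaller space is not known in advance to be irreducible.
The proof therefore needs the structure of the reducible spaces, hence the classification from \cite{dSPnonsing},
and it ends with a long case analysis. Our proof needs none of this, because only two ranks are carried through the induction.

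Several of our ingredients are borrowed. Section \ref{section:reduction} is a rearrangement of the proof of the dimension bound
from \cite{dSPalt} (see also Section 7.3 of \cite{dSPsymp}), which rests on an argument of Flanders \cite{Flanders}.
The dimension count that ends the proof of Claim \ref{claim:eigen}, and the use of the vectors $x,ax,a^2x$ after it,
have counterparts in Sections 3.2 and 5.2 of \cite{dSPsymp}.
Factoring minors through the Pl\"ucker coordinates of a kernel is classical, see \cite{BE}.
The degree of these coordinates is essentially one of the first Chern classes that Eisenbud and Harris \cite{EH} attach to a space of matrices of bounded rank;
they also relate spaces with first Chern class $1$ to the Koszul complex.
Huang and Landsberg \cite{HL} bound these classes by invariants of Atkinson's normal form, and our degree estimate is in the same spirit.
What we add is the remark that optimality forces the degree to be at most $2$, and a direct way from there to Theorem \ref{theo:main}.

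\subsection{Strategy, and structure of the article}

Let $S$ be the translation vector space of an optimal space. For a generic vector $\bfz$, the linear forms $s(\bfz,-)$, with $s \in S$,
cut out a plane that contains $\bfz$. We want this plane to be spanned by $\bfz$ and $a\bfz$ for some endomorphism $a$, which amounts to
its Pl\"ucker coordinates being quadratic in $\bfz$.

Section \ref{section:reduction} provides the two ranks that we need. In Section \ref{section:plucker} they are used to build a system of $2n-2$ equations
of the plane in which only two equations involve the first coordinate of $\bfz$. This bounds the degree and produces $a$.
Irreducibility comes into play only in Section \ref{section:end}, where it shows that $\F[a]$ is a quadratic extension of $\F$.
The proof of Theorem \ref{theo:main} is then complete. Section \ref{section:full}, on which that proof does not depend,
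derives the remaining steps of the classification up to congruence.

\section{Reduction along a vector}\label{section:reduction}

In Sections \ref{section:reduction} to \ref{section:end}, we assume that $V$ has dimension $m=2n \geq 2$ and that $|\F|>2n-2$.
We let $\calS$ be a symplectic affine subspace of $\calA^2(V)$, with translation vector space $S$. For $x \in V$, put
$$Sx:=\{s(x,-) \mid s \in S\} \subseteq V^\star \quad \text{and} \quad S_x:=\{s \in S : s(x,-)=0\},$$
so that $\dim S=\dim Sx+\dim S_x$. The space $S_x y$ is defined like $Sy$, with $S_x$ in place of $S$.

Once a basis $(e_1,\dots,e_m)$ of $V$ is chosen, we identify $V$ with $\F^m$. We write $R:=\F[z_1,\dots,z_m]$ for the polynomial ring,
$\K$ for its fraction field, and $\bfz:=(z_1,\dots,z_m) \in \K^m$ for the \textbf{generic vector}.
Forms and endomorphisms are extended to $\K^m$ without change of notation.

\subsection{Three basic lemmas}

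\begin{lemma}\label{lemma:corank}
For all $x \in V \setminus \{0\}$ and $s_0 \in \calS$, one has $s_0(x,-) \notin Sx$ and $\dim Sx \leq 2n-2$.
\end{lemma}

\begin{proof}
If $s_0(x,-)=s(x,-)$ with $s \in S$, then $s_0-s$ is a degenerate form in $\calS$, which is impossible.
The inequality follows, as all the linear forms in $\F s_0(x,-) \oplus Sx$ vanish at $x$.
\end{proof}

The next lemma is the only place where the size of $\F$ is used directly.

\begin{lemma}\label{lemma:generic}
Let $r$ be the greatest value of $\dim Sx$ for $x \in V$.
\begin{enumerate}[(a)]
\item The linear forms $s(\bfz,-)$, with $s \in S$, span a space of dimension $r$ over $\K$.
\item If $\dim Sx=r$, then $s(y,-) \in Sx$ for all $s \in S_x$ and $y \in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s,s_1,\dots,s_r$ belong to $S$. Each coordinate of
$$s(\bfz,-) \wedge s_1(\bfz,-) \wedge \cdots \wedge s_r(\bfz,-)$$
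is a homogeneous polynomial of degree $r+1$ that vanishes on $\F^m$. Its coefficient on $z_i^{r+1}$ is its value at $e_i$, hence is zero.
So it has degree at most $r \leq 2n-2<|\F|$ in each variable, and it is the zero polynomial.
Thus the dimension in (a) is at most $r$, and it is at least $r$ by specialization.

For (b), choose the $s_i$ so that the forms $s_i(x,-)$ are a basis of $Sx$, and take $s \in S_x$.
Substitute $x+ty$ for $\bfz$ in the above product, where $t$ is an indeterminate. The coefficient on $t$ gives
$s(y,-) \wedge s_1(x,-) \wedge \cdots \wedge s_r(x,-)=0$.
\end{proof}

Now let $x \in V \setminus \{0\}$ and $s_0 \in \calS$, and put $H:=\Ker s_0(x,-)$.
The orthogonal of $x$ is $H$ for every form in $s_0+S_x$. These forms therefore induce
a symplectic affine subspace $\overline{\calS}$ of $\calA^2(H/\F x)$. Its translation vector space $\overline{S}$ consists of the forms induced by the elements of $S_x$.

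\begin{lemma}\label{lemma:reduction}
With this notation, at least one of the following holds:
\begin{enumerate}[(i)]
\item $\dim S=\dim Sx+\dim \overline{S}$;
\item There are $s \in S_x$ and $y \in H$ such that $s$ vanishes on $H \times H$ and $s(y,-)=s_0(x,-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the surjection $S_x \rightarrow \overline{S}$ is injective, then (i) holds. Otherwise some nonzero $s \in S_x$ vanishes on $H \times H$.
The radical of a nonzero alternating form cannot include a hyperplane, so $s(y,-) \neq 0$ for some $y \in H$.
This linear form has kernel $H$, and after scaling $y$ it equals $s_0(x,-)$.
\end{proof}

\subsection{The dimension bound and its equality case}

\begin{prop}\label{prop:bound}
One has $\dim S \leq n(n-1)$. If equality holds, there are vectors $x \neq 0$ and $y$ in $V$ such that
$$\dim Sx=2n-2 \quad \text{and} \quad \dim S_x y \geq 2n-4.$$
\end{prop}

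\begin{proof}
We use induction on $n$. If $n=1$, then $S=\{0\}$ by Lemma \ref{lemma:corank}, and all is clear.
Let $n \geq 2$. Take $x \neq 0$ with $\dim Sx$ as large as possible, and any $s_0 \in \calS$.
Case (ii) of Lemma \ref{lemma:reduction} would give $s_0(x,-) \in Sx$ by Lemma \ref{lemma:generic}(b), in contradiction with Lemma \ref{lemma:corank}. Hence
$$\dim S=\dim Sx+\dim \overline{S} \leq (2n-2)+(n-1)(n-2)=n(n-1).$$
If equality holds, then $\dim Sx=2n-2$ and $\overline{\calS}$ is optimal. By induction, $\dim \overline{S}\,\overline{y}=2n-4$ for some
$\overline{y} \in H/\F x$, and any representative $y$ of $\overline{y}$ satisfies $\dim S_x y \geq 2n-4$.
\end{proof}

\section{The Pl\"ucker coordinates of the generic kernel}\label{section:plucker}

From now on $n \geq 2$. We write the elements of $\Lambda^2 \K^m$ as $\omega=\sum_{i<j} \omega_{ij}\, e_i \wedge e_j$.

\subsection{Division by the generic vector}

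The following lemma is a special case of the exactness of the Koszul complex.

\begin{lemma}\label{lemma:koszul}
Let $\omega \in \Lambda^2 \K^m$ have its coordinates in $R$, and assume that $\bfz \wedge \omega=0$.
Then $\omega=\bfz \wedge \bfw$ for some $\bfw \in R^m$.
\end{lemma}

\begin{proof}
For $2 \leq j<k \leq m$, the assumption gives
\begin{equation}\label{eq:koszul}
z_1\omega_{jk}=z_j\omega_{1k}-z_k\omega_{1j}.
\end{equation}
Let $p_j$ be obtained from $\omega_{1j}$ by setting $z_1=0$. Then $z_jp_k=z_kp_j$.
In particular $z_2$ divides $z_3p_2$, so $p_2=z_2g$ for some $g \in R$, and then $p_j=z_jg$ for all $j \geq 2$.
Put $w_1:=-g$, and $w_j:=(\omega_{1j}-z_jg)/z_1 \in R$ for $j \geq 2$. Then $\omega_{1j}=z_1w_j-z_jw_1$, and
\eqref{eq:koszul} yields $\omega_{jk}=z_jw_k-z_kw_j$.
\end{proof}

\subsection{The key proposition}

\begin{prop}\label{prop:key}
Assume that $\calS$ is optimal. Then either $Se=\{0\}$ for some nonzero $e \in V$, or there exists $a \in \End(V)$ with the following two properties:
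\begin{enumerate}[(A)]
\item $s(u,au)=0$ for all $s \in S$ and $u \in V$;
\item $u$ and $au$ are linearly independent whenever $\dim Su=2n-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $x$ and $y$ as in Proposition \ref{prop:bound}, and choose the basis of $V$ so that $e_1=x$.
By Lemmas \ref{lemma:corank} and \ref{lemma:generic}(a), the space
$$\bfP:=\{\mathbf{v} \in \K^m : \ s(\bfz,\mathbf{v})=0 \ \text{for all $s \in S$}\}$$
is a plane, and it contains $\bfz$. Choose a generator $\omega$ of the line $\Lambda^2 \bfP$
whose coordinates lie in $R$ and have no nonconstant common factor.

\medskip
\noindent \textbf{Step 1. Factoring the minors.}

For $\sigma=(s_1,\dots,s_{m-2}) \in S^{m-2}$, put
$$\Omega_\sigma:=s_1(\bfz,-) \wedge \cdots \wedge s_{m-2}(\bfz,-).$$
We view $\Omega_\sigma$ in $\Lambda^2 \K^m$ through the standard isomorphism $\Lambda^{m-2}(\K^m)^\star \simeq \Lambda^2 \K^m$.
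Up to sign, its coordinates are the maximal minors of the matrix $\bigl(s_i(\bfz,e_j)\bigr)_{i,j}$, so they are homogeneous of degree $m-2$.
If $\Omega_\sigma \neq 0$, then the forms $s_i(\bfz,-)$ are independent and have common kernel $\bfP$, so $\Omega_\sigma$ spans $\Lambda^2 \bfP$.
In all cases
\begin{equation}\label{eq:factor}
\Omega_\sigma=f_\sigma\, \omega
\end{equation}
for some $f_\sigma \in \K$, and $f_\sigma \in R$ because the coordinates of $\omega$ are coprime.

Some $\Omega_\sigma$ is nonzero, and the factors of a nonzero homogeneous polynomial are homogeneous.
Hence the coordinates of $\omega$ are homogeneous of a common degree $d$.
Moreover, if $u \in V$ and $\dim Su=m-2$, then $\Omega_\sigma(u) \neq 0$ for a suitable $\sigma$. Thus \eqref{eq:factor} gives
\begin{equation}\label{eq:nonzero}
\dim Su=m-2 \ \Longrightarrow \ \omega(u) \neq 0.
\end{equation}

\medskip
\noindent \textbf{Step 2. One has $d \leq 2$.}

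Choose $s_1,\dots,s_{m-4}$ in $S_x$ such that the forms $s_i(y,-)$ are linearly independent.
The forms $s_i(\bfz,-)$ are then linearly independent over $\K$, so by Lemma \ref{lemma:generic}(a) we can add $s_{m-3}$ and $s_{m-2}$ in $S$
and obtain a list $\sigma$ with $\Omega_\sigma \neq 0$.
For $i \leq m-4$, the form $s_i(\bfz,-)$ does not involve $z_1$, because $s_i(e_1,-)=0$.
Hence the coordinates of $\Omega_\sigma$ have degree at most $2$ in $z_1$. By \eqref{eq:factor}, so do those of $\omega$.
But $\omega(e_1) \neq 0$ by \eqref{eq:nonzero}, which means that the monomial $z_1^d$ occurs in some coordinate of $\omega$. Therefore $d \leq 2$.

\medskip
\noindent \textbf{Step 3. Conclusion.}

Since $\bfz \in \bfP$, we have $\bfz \wedge \omega=0$, and Lemma \ref{lemma:koszul} gives $\omega=\bfz \wedge \bfw$ with $\bfw \in R^m$.
Comparing homogeneous components, we see that $d \geq 1$ and that $\bfw$ can be taken homogeneous of degree $d-1$.
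As $\bfz \wedge \bfw$ spans $\Lambda^2 \bfP$, the vector $\bfw$ is nonzero and lies in $\bfP$. Thus
$$\forall s \in S, \quad s(\bfz,\bfw)=0.$$
If $d=1$, then $\bfw$ is a nonzero vector $e$ of $V$, and $Se=\{0\}$.
If $d=2$, then $\bfw=a\bfz$ for some $a \in \End(V)$. Property (A) follows by specialization, and property (B) is \eqref{eq:nonzero}.
\end{proof}

\section{Completing the proof}\label{section:end}

We now prove Theorem \ref{theo:main}. Assume that $\calS$ is optimal and irreducible.
If $Se=\{0\}$ with $e \neq 0$, then all the forms in $\calS$ give $e$ the same orthogonal, and $\F e$ is adapted.
This is excluded, so Proposition \ref{prop:key} yields an endomorphism $a$ with properties (A) and (B). Polarizing (A), we obtain
\begin{equation}\label{eq:selfadjoint}
\forall s \in S, \ \forall (u,v) \in V^2, \quad s(u,av)=s(au,v).
\end{equation}

\subsection{Ruling out eigenvalues}

\begin{claim}\label{claim:hyperplane}
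Let $x \in V \setminus \{0\}$ satisfy $\dim Sx<2n-2$. Then, for every $s_0 \in \calS$, the hyperplane $H=\Ker s_0(x,-)$ is invariant under $a$.
\end{claim}

\begin{proof}
By Proposition \ref{prop:bound} we have $\dim \overline{S} \leq (n-1)(n-2)$, so $\dim Sx+\dim \overline{S}<\dim S$.
Lemma \ref{lemma:reduction} then gives $s \in S$ and $y \in H$ such that $s$ vanishes on $H \times H$ and $\Ker s(y,-)=H$.
By (A) we have $ay \in H$. Hence $s(y,ah)=s(ay,h)=0$ for all $h \in H$, that is, $aH \subseteq H$.
\end{proof}

\begin{claim}\label{claim:eigen}
The endomorphism $a$ has no eigenvalue in $\F$.
\end{claim}

\begin{proof}
Properties (A) and (B) are preserved when a scalar is added to $a$, so it is enough to rule out the eigenvalue $0$.
Suppose that $N:=\Ker a$ is nonzero. The space $I:=\im a$ is nonzero too, by (B) and Proposition \ref{prop:bound}.

Let $x \in N \setminus \{0\}$. By \eqref{eq:selfadjoint}, $s(x,av)=0$ for all $s \in S$ and $v \in V$. Thus the linear form
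$$\psi : v \longmapsto s_0(x,av)$$
is the same for all $s_0 \in \calS$. By (B) we have $\dim Sx<2n-2$, so Claim \ref{claim:hyperplane} shows that $\psi$ vanishes on $\Ker s_0(x,-)$ for each $s_0 \in \calS$.
If $\psi$ were nonzero, all these hyperplanes would equal $\Ker \psi$, and $\F x$ would be adapted. Hence $\psi=0$.

It follows that $N$ and $I$ are orthogonal for every form in $\calS$. As $\dim N+\dim I=2n$, each one is the orthogonal of the other.
The orthogonal of $N \cap I$ is then always $N+I$, so $N \cap I$ is adapted, and hence zero.
Thus $V=N \oplus I$, and this sum is orthogonal for every form in $\calS$.
By restriction, $\calS$ embeds in the product of symplectic affine subspaces of $\calA^2(N)$ and $\calA^2(I)$.
Writing $\dim N=2p$ and $\dim I=2q$, we deduce from Proposition \ref{prop:bound} that
$$\dim S \leq p(p-1)+q(q-1)=n(n-1)-2pq<n(n-1),$$
a contradiction.
\end{proof}

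\subsection{Conclusion}

Having no eigenvalue, $a$ has no invariant hyperplane. Let $x \in V \setminus \{0\}$. By Claim \ref{claim:hyperplane} we have $\dim Sx=2n-2$,
so the common kernel of the linear forms in $Sx$ is a plane. It contains the independent vectors $x$ and $ax$.
It also contains $a^2x$, because $s(x,a^2x)=s(ax,ax)=0$ for all $s \in S$. Hence $a^2x \in \Vect(x,ax)$ for every $x \in V$.

The minimal polynomial of $a$ is the minimal polynomial of $a$ at some vector, so its degree is at most $2$. It has no root in $\F$.
Therefore $\L:=\F[a]$ is a quadratic field extension of $\F$, and $S \subseteq W_\L$ by (A).

Let $(b_1,\dots,b_n)$ be a basis of $V$ over $\L$. Every $s \in W_\L$ satisfies $s(\lambda b_i,\mu b_j)=s(b_i,\lambda\mu b_j)$ for all $\lambda,\mu$ in $\L$,
by polarization, and this is zero if $i=j$. So $s$ is determined by the scalars $s(b_i,b_j)$ and $s(b_i,ab_j)$ with $i<j$, whence
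\begin{equation}\label{eq:dimW}
\dim W_\L \leq n(n-1).
\end{equation}
It follows that $S=W_\L$.

Finally, let $s_0 \in \calS$ and $x \in V \setminus \{0\}$. We have seen that $Sx$ consists of all the linear forms that vanish at $x$ and at $ax$.
Since $s_0(x,x)=0$ and $s_0(x,-) \notin Sx$, we get $s_0(x,ax) \neq 0$. Theorem \ref{theo:main} is proved. \qed

\section{From Theorem \ref{theo:main} to the full classification}\label{section:full}

We keep the assumptions $n \geq 2$ and $|\F|>2n-2$.
The three propositions below come from \cite{dSPsymp}, and we prove them so that the whole classification is available here.
The proofs of the first two are essentially those of \cite{dSPsymp}. The proof of the third one avoids the description of all the adapted subspaces.

\subsection{The $W_\L$ spaces}

\begin{prop}\label{prop:WL}
Let $\L=\F[a] \subset \End(V)$ be a quadratic field extension of $\F$.
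\begin{enumerate}[(a)]
\item The space $W_\L$ has dimension $n(n-1)$, and it determines $\L$.
\item For $s_0 \in \calA^2(V)$, the space $s_0+W_\L$ is symplectic if and only if $s_0(x,ax) \neq 0$ for all $x \neq 0$. In that case it is optimal and irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a nonzero $\F$-linear form $\varepsilon$ on $\L$. The map $B \mapsto \varepsilon \circ B$ embeds the space of alternating $\L$-bilinear forms on $V$ into $W_\L$.
With \eqref{eq:dimW}, this gives the dimension.
If $x \neq 0$ and $y \notin \L x$, then $B(x,y)$ takes every value in $\L$ as $B$ varies. So the common kernel of the linear forms in $W_\L x$ is exactly $\L x$.

Assume that $W_\L=W_{\L'}$, and let $a' \in \L'$. For each $x \neq 0$, it follows that $a'x=\lambda_x x$ for some $\lambda_x \in \L$.
By additivity, $\lambda_x=\lambda_{x+y}=\lambda_y$ whenever $x$ and $y$ are independent over $\L$. As $n \geq 2$, the scalar $\lambda_x$ does not depend on $x$.
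Hence $\L' \subseteq \L$, and $\L'=\L$.

In (b), the condition is clearly sufficient, and it is necessary by Lemma \ref{lemma:corank}. Assume that it holds,
and that some adapted subspace $U$ contains a vector $x \neq 0$. Then $U^\bot$ is annihilated by $W_\L x$ and by $s_0(x,-)$,
so $U^\bot \subseteq \F x$. This is absurd, as $\dim U^\bot \geq n \geq 2$.
\end{proof}

The condition in (b) can only hold if $\F$ is infinite, since quadratic forms in three or more variables over finite fields are isotropic.
The cardinality assumption is thus automatic for these spaces.

\subsection{Skew-Hermitian forms}

Assume that $\L$ is separable over $\F$, with conjugation $\lambda \mapsto \overline{\lambda}$ and trace $\tr$.
A form $h : V^2 \rightarrow \L$ is \textbf{skew-Hermitian} if it is $\L$-linear on the right and $h(y,x)=-\overline{h(x,y)}$ for all $x,y$.
Then $\tr \circ h$ is alternating. Multiplying by a nonzero element of trace zero turns these forms into the Hermitian ones.

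\begin{prop}\label{prop:hermitian}
Every affine subspace of $\calA^2(V)$ with translation vector space $W_\L$ equals $\tr \circ h+W_\L$ for a unique skew-Hermitian form $h$,
and it is symplectic if and only if $h$ is nonisotropic.
Two such symplectic spaces, attached to $(\L,h)$ and $(\L',h')$, are congruent if and only if $\L$ and $\L'$ are isomorphic over $\F$ and,
once they are identified, $h$ is equivalent to $h'$ or to $-h'$.
\end{prop}

\begin{proof}
The trace form is nondegenerate and $\tr h(x,x)=0$. So $\tr h(x,ax)=\tr(a\,h(x,x))$ is zero if and only if $h(x,x)=0$.
With Proposition \ref{prop:WL}(b), this gives the criterion for being symplectic.
It also shows that if $\tr \circ h \in W_\L$, then $h(x,x)=0$ for all $x$. By polarization $h$ then takes its values in $\F$, and so $h=0$.
The skew-Hermitian forms make up an $\F$-vector space of dimension $n^2$, and $n^2+n(n-1)=\dim \calA^2(V)$.
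Hence their traces form a direct complement of $W_\L$, which proves existence and uniqueness.

Let $g \in \GL(V)$. The pullback of $W_{\L'}$ by $g$ is $W_{g^{-1}\L' g}$. By Proposition \ref{prop:WL}(a), it equals $W_\L$ if and only if
$g$ is semilinear with respect to some $\F$-isomorphism $\theta : \L \rightarrow \L'$.
By uniqueness, $g$ is then a congruence between the two affine spaces if and only if $h(x,y)=\theta^{-1}\bigl(h'(gx,gy)\bigr)$ for all $x,y$.
Identify $\L$ with $\L'$. For $\theta=\id$, such a $g$ exists if and only if $h$ is equivalent to $h'$.
For the other choice of $\theta$, take an orthogonal basis for the nonisotropic form $h'$, and let $c$ conjugate the coordinates in this basis.
Then $\overline{h'(cx,cy)}=-h'(x,y)$. Writing $g=cg_1$ with $g_1$ linear over $\L$, we see that $g$ exists if and only if $h$ is equivalent to $-h'$.
\end{proof}

\subsection{The core-wing decomposition}

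Denote by $\Mata_k(\F)$ the space of alternating $k$-by-$k$ matrices.
For affine subspaces $\calW \subseteq \Mat_r(\F)$ and $\calC \subseteq \Mata_{2n-2r}(\F)$, let $\calW \bullet \calC$ be the set of matrices
$$\begin{bmatrix}
0 & 0 & W \\
0 & C & B \\
-W^\top & -B^\top & D
\end{bmatrix}$$
with $W \in \calW$, $C \in \calC$, $B \in \Mat_{2n-2r,r}(\F)$ and $D \in \Mata_r(\F)$.
Such a matrix is invertible if and only if $W$ and $C$ are.

\begin{prop}\label{prop:corewing}
In a suitable basis, every optimal symplectic affine subspace $\calS$ of $\calA^2(V)$ is represented by $\calW \bullet \calC$, where
$\calW$ has the greatest possible dimension among the affine spaces of invertible $r$-by-$r$ matrices, and $\calC$ is an irreducible optimal symplectic affine space.
The integer $r$, the equivalence class of $\calW$ and the congruence class of $\calC$ depend only on $\calS$.
\end{prop}

\begin{proof}
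Let $U$ be an adapted subspace, of dimension $r$. In a basis that fits the flag $U \subseteq U^\bot \subseteq V$, we have $\calS \subseteq \calW \bullet \calC$,
where $\calW$ represents the pairings induced on $U \times (V/U^\bot)$ and $\calC$ represents the forms induced on $U^\bot/U$.
As $\calS$ has the greatest possible dimension, this inclusion is an equality, and neither $\calW$ nor $\calC$ can be replaced with a space of invertible matrices
(alternating ones for $\calC$) of greater dimension. The adapted subspaces of $\calC$ are the quotients $U'/U$ with $U' \supseteq U$ adapted to $\calS$.
So $\calC$ is irreducible exactly when $U$ is a maximal adapted subspace. This proves existence.

Every decomposition as in the statement comes in this way from a maximal adapted subspace, namely the span of the first $r$ basis vectors.
For uniqueness, it is thus enough to map any such subspace $U$ onto any other one $U'$ by an automorphism of $V$ that preserves $\calS$.

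If $U' \subseteq U^\bot$, then $U+U'$ is adapted and $U=U'$. Otherwise, choose $x \in U' \setminus U^\bot$. We claim that
\begin{equation}\label{eq:inclusion}
(U')^\bot \subseteq U+\F x.
\end{equation}
Suppose that $y \in (U')^\bot$ lies outside $U+\F x$. Take linear forms $\varphi$ and $\psi$ that vanish on $U^\bot$ and on $U+\F x$ respectively, with $\varphi(x)=\psi(y)=1$.
The form $s:=\varphi \wedge \psi$ vanishes on $U \times V$ and on $U^\bot \times U^\bot$, so it belongs to the translation vector space of $\calS=\calW \bullet \calC$.
Yet $s(x,y)=1$, whereas all the forms in $\calS$ vanish at $(x,y)$. This proves \eqref{eq:inclusion}.

Hence $\dim U+\dim U' \geq 2n-1$. A maximal adapted subspace has dimension at most $n$. It cannot have dimension $n-1$,
because every line of a plane is adapted to every space of symplectic forms on that plane.
So $\dim U=\dim U'=n$, and by \eqref{eq:inclusion} the adapted subspace $U_0:=U \cap U'$ has dimension $n-1$.
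The decomposition attached to $U_0$ has a middle block of size $2$. It is therefore preserved by
$I_{n-1} \oplus G \oplus I_{n-1}$ for every $G \in \SL_2(\F)$.
These automorphisms act transitively on the lines of $U_0^\bot/U_0$, so one of them maps $U$ onto $U'$.
\end{proof}

It remains to recall Theorem 7 of \cite{dSPnonsing}. If $|\F|>2$, the largest affine spaces of invertible $r$-by-$r$ matrices have dimension $\binom{r}{2}$,
and their equivalence classes correspond to the lists of nonisotropic quadratic forms over $\F$ whose positive dimensions add up to $r$,
each form being taken up to equivalence and multiplication by a nonzero scalar.
This describes the factor $\calW$. The factor $\calC$ is either void or described by Theorem \ref{theo:main}.
In characteristic other than $2$ every quadratic extension is separable, so Proposition \ref{prop:hermitian} applies to $\calC$, and we recover the classification of \cite{dSPsymp}
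in terms of nonisotropic quadratic and Hermitian forms.

\end{document}
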